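\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{no}[Thm]{Notations}
\newtheorem{ass}[Thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Cs}{C$^\ast$}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{Ad}}
\newcommand{\Cn}[1]{\mathcal{O}_{#1}}
\newcommand{\IB}{\mathbb B}
\newcommand{\IK}{\mathbb K}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}

\title[Crossed product decomposition of Cuntz--Pimsner algebras]
{An elementary proof of the crossed product decomposition of Cuntz--Pimsner algebras}
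\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Mukohara and Suzuki that stabilized
Cuntz--Pimsner algebras are crossed products by self-similar automorphisms.
One explicit operator takes the place of both Kasparov's stabilization theorem and
Brown's stable isomorphism theorem.
A unitary $2\times 2$ matrix and a short gluing lemma take the place of the
gauge-invariant uniqueness theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The \Cs-algebras $\Cn{\cE}$ which Pimsner \cite{Pim} attached to \Cs-correspondences
include the Cuntz algebras and the crossed products by $\IZ$.
Cuntz \cite{Cu77} had shown that, after stabilization, the former are examples of the latter.
The main result of Mukohara and Suzuki \cite[Proposition 2.1 and Theorem 2.4]{MS} extends this
to every \Cs-correspondence $\cE$ over $A$ satisfying Assumption \ref{ass:setting} below.
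It consists of three assertions.
\begin{enumerate}
\item The stabilization $\cE\otimes\IK$ is the \Cs-correspondence of a $\ast$-homomorphism
$A\otimes\IK\to\cM(A\otimes\IK)$.
\item For a faithful non-degenerate $\rho\colon A\to\cM(A)$, the Cuntz--Pimsner algebra
$\Cn{\rho}$ is the hereditary \Cs-subalgebra generated by $A$ in an explicit crossed product
$\fB\rtimes_\sigma\IZ$, and this subalgebra is full.
\item Consequently, $\Cn{\cE}$ is stably isomorphic to such a crossed product.
\end{enumerate}
In this paper, we derive all three directly from the definitions, in full generality
(Proposition \ref{Prop:st}, Theorem \ref{Thm:decomp}, and Corollary \ref{Cor:stable}).

The argument in \cite{MS} is brief because it quotes several substantial theorems.
Assertion (1) is deduced from Kasparov's stabilization theorem \cite{Kas} and
Brown's lemma on full projections \cite[Lemma 2.5]{Br}.
Assertion (2) rests on the gauge-invariant uniqueness theorem \cite[Theorem 4.6.20]{BO},
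and the passage to (3) is Brown's stable isomorphism theorem \cite{Br}.
Other routes to parts of the result are known.
The module isomorphism behind (1) and (3) is classical; see Mingo--Phillips \cite{MP},
\cite[Proposition 7.4]{Lan}, and the short argument of Debord--Skandalis \cite[Corollary 6]{DS}.
These proofs first split off a standard module and then apply the stabilization theorem.
When $\rho(A)\cap A=0$, assertion (2) goes back to Harnisch and Kirchberg \cite{HK}
(see also \cite[Section 3]{Pag}), who realize $\Cn{\rho}$ inside a corona algebra.

Our proof uses none of these results. It is simpler in two respects.
\begin{itemize}
\item The isomorphisms in (1) and (3) are obtained in a single step, as the polar part of the
operator \eqref{equation:T}. This operator has the same shape as its adjoint, so one estimate
exploits both countable generation and fullness. No direct summand has to be found or absorbed.
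\item The map in (2) is injective because a faithful representation of $\Cn{\rho}$
extends to the crossed product. The two conditions needed for the extension are just
the defining relations of $\Cn{\rho}$. No gauge action, conditional expectation, Fock module,
or tensor power of $\cE$ appears.
\end{itemize}
Apart from first facts on \Cs-algebras and Hilbert \Cs-modules, we only use that
full and reduced crossed products by $\IZ$ coincide.

Several ideas are borrowed.
Producing a unitary from an operator with rapidly decreasing weights by polar decomposition
is the method of Mingo and Phillips \cite{MP}; what we add is the symmetric choice of the operator.
The matrix \eqref{equation:U} is the unitary dilation of Halmos \cite{Hal}.
Dilations are a familiar way to identify crossed products by endomorphisms with corners of
crossed products by automorphisms (see \cite{Sta}, \cite{Lac}).
Finally, the induction in Lemma \ref{Lem:glue} is a relative of the analysis of the core
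in proofs of the gauge-invariant uniqueness theorem (see \cite{Kat04}, \cite{Kak}).

\begin{ass}\label{ass:setting}
As in \cite{MS}, the letter $\cE$ stands for a \Cs-correspondence over a $\sigma$-unital
\Cs-algebra $A$ such that
\begin{itemize}
\item the left action $\varphi\colon A\to\IB(\cE)$ is faithful and non-degenerate,
\item the right Hilbert \Cs-module $\cE$ is full and countably generated.
\end{itemize}
\end{ass}

Recall that $\Cn{\cE}$ is the universal \Cs-algebra generated by a $\ast$-homomorphic image of $A$
and by elements $S_\xi$, depending linearly on $\xi\in\cE$, subject to
\begin{equation}\label{equation:CP}
S_\xi^\ast S_\eta=\ip{\xi,\eta},\quad aS_\xi=S_{\varphi(a)\xi},\quad
a=\psi(\varphi(a))\ \text{ if }\varphi(a)\in\IK(\cE).
\end{equation}
Here $\psi$ is the $\ast$-homomorphism on $\IK(\cE)$ which sends the rank one operator
$\xi\ip{\eta,\,\cdot\,}$ to $S_\xi S_\eta^\ast$ (see \cite{Pim}, \cite{Kat04}).
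The first relation implies $S_\xi a=S_{\xi a}$.

\begin{no}
The following conventions are in force.
\begin{itemize}
\item $\IN=\{0,1,2,\ldots\}$, and $(e_{i,j})_{i,j\in\IN}$ are the matrix units of
$\IK=\IK(\ell^2(\IN))$.
\item $[S]$ is the closed linear span of a set $S$.
\item $\cM(A)$ is the multiplier algebra of $A$, while $\IB(X)$ and $\IK(X)$ consist of the
adjointable and the compact operators on a Hilbert \Cs-module $X$.
\item All tensor products of modules are exterior. Thus $\IK(X\otimes\IK)=\IK(X)\otimes\IK$.
\item Given $\rho\colon A\to\cM(A)$, the Hilbert \Cs-module $A$ with left action $\rho$ is
called ${}_\rho A$, and its Cuntz--Pimsner algebra is called $\Cn{\rho}$.
\end{itemize}
\end{no}

\section{Stabilizations of \Cs-correspondences}\label{section:st}
This section reduces the study of $\Cn{\cE}\otimes\IK$ to that of the algebras $\Cn{\rho}$.
The work is done by the next lemma, which will be used once more in Corollary \ref{Cor:stable}.

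\begin{Lem}\label{Lem:T}
Let $X$ and $Y$ be Hilbert \Cs-modules over a \Cs-algebra $D$.
Let $t_k\colon X\to Y$, $k\in\IN$, be adjointable operators with
\[\Big[\bigcup_k t_kX\Big]=Y,\qquad \Big[\bigcup_k t_k^\ast Y\Big]=X.\]
Then $X\otimes\IK$ and $Y\otimes\IK$ are unitarily isomorphic over $D\otimes\IK$.
\end{Lem}
\begin{proof}
After rescaling, we have $\|t_k\|\leq 1$.
For $n\geq1$, let $i(n)$ and $k(n)$ be the exponents of $2$ and $3$ in the prime factorization of $n$.
Then $i(n)<n$, and each pair in $\IN^2$ equals $(i(n),k(n))$ for infinitely many $n$.
Define an adjointable operator $X\otimes\IK\to Y\otimes\IK$ by the norm convergent series
\begin{equation}\label{equation:T}
T:=\sum_{n\geq1}\frac{1}{n!}\;t_{k(n)}\otimes\big(e_{i(n),n}+e_{n,i(n)}\big).
\end{equation}
Fix $x\in X$ and $i,j,k\in\IN$, and take $n$ with $(i(n),k(n))=(i,k)$.
The terms of index $m<n$ annihilate $x\otimes e_{n,j}$, because $i(m)<m<n$.
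The $n$-th term sends it to $\frac{1}{n!}t_kx\otimes e_{i,j}$. Hence
\[\big\|n!\,T(x\otimes e_{n,j})-t_kx\otimes e_{i,j}\big\|
\leq\sum_{m>n}\frac{n!}{m!}\|x\|\leq\frac{\|x\|}{n}.\]
Since $n$ can be arbitrarily large, $T$ has dense range.
The adjoint $T^\ast$ is given by \eqref{equation:T} with $t_k^\ast$ in place of $t_k$,
so it has dense range too.
It follows that $|T|^2=T^\ast T$, and hence $|T|$, has dense range.
The map $|T|z\mapsto Tz$ preserves inner products, and therefore extends to the required unitary.
\end{proof}

\begin{Prop}[{\cite[Proposition 2.1]{MS}}]\label{Prop:st}
There is a faithful non-degenerate $\ast$-homomorphism
$\rho\colon A\otimes\IK\to\cM(A\otimes\IK)$ such that
$\cE\otimes\IK\cong{}_\rho(A\otimes\IK)$ as \Cs-correspondences.
\end{Prop}
\begin{proof}
Let $h\in A$ be strictly positive. By fullness, $h$ is the limit of a sequence of finite sums of
inner products. Choose a generating sequence $(\xi_k)_k$ of $\cE$ which includes all vectors
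occurring in these sums. Define $t_k\colon A\to\cE$ by $t_ka:=\xi_ka$, so that
$t_k^\ast\eta=\ip{\xi_k,\eta}$. Then $[\bigcup_k t_kA]=\cE$.
The closed right ideal $[\bigcup_k t_k^\ast\cE]$ contains $h$, so it equals $A$.
Lemma \ref{Lem:T} gives a unitary $W\colon A\otimes\IK\to\cE\otimes\IK$, and we put
\[\rho(x):=W^\ast(\varphi\otimes\id)(x)W\in\IB(A\otimes\IK)=\cM(A\otimes\IK).\]
Faithfulness and non-degeneracy are inherited from $\varphi$.
\end{proof}

\begin{Rem}
The stabilization theorem is itself a consequence of \eqref{equation:T}.
Applying $T$ to $x\otimes\delta_n$ instead of $x\otimes e_{n,j}$ shows that
$X\otimes\ell^2\cong Y\otimes\ell^2$ in Lemma \ref{Lem:T}.
For a countably generated module $\cF$ over $D$, take $X=D$ and $Y=D\oplus\cF$.
Then $D\otimes\ell^2\cong(D\oplus\cF)\otimes\ell^2$, and the right-hand side absorbs $\cF$.
\end{Rem}

The following standard fact transfers Proposition \ref{Prop:st} to Cuntz--Pimsner algebras.
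We supply a proof to confirm that it needs no uniqueness theorem.

\begin{Lem}\label{Lem:tensor}
One has $\Cn{\cE\otimes\IK}\cong\Cn{\cE}\otimes\IK$.
\end{Lem}
\begin{proof}
Looking at matrix entries, one sees that the elements of $A\otimes\IK$ acting compactly on
$\cE\otimes\IK$ form the ideal $\varphi^{-1}(\IK(\cE))\otimes\IK$.
Hence operators $\pi(a)$, $s(\xi)$ satisfy \eqref{equation:CP} for $\cE$ exactly when
$\pi\otimes\id_\IK$, $s\otimes\id_\IK$ satisfy it for $\cE\otimes\IK$.
In particular, there is a canonical surjection $q\colon\Cn{\cE\otimes\IK}\to\Cn{\cE}\otimes\IK$.

Take a faithful non-degenerate representation of $\Cn{\cE\otimes\IK}$.
As $\varphi$ is non-degenerate, so is the restriction of this representation to $A\otimes\IK$.
The multipliers $1\otimes e_{i,j}$ therefore split the Hilbert space as $\cH\otimes\ell^2$.
We have
\[S_{\xi\otimes e_{i,j}}=(1\otimes e_{i,0})S_{\xi\otimes e_{0,0}}(1\otimes e_{0,j}),\]
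and similarly for $a\otimes e_{i,j}$. So these generators act as $s(\xi)\otimes e_{i,j}$ and
$\pi(a)\otimes e_{i,j}$ for some $s(\xi),\pi(a)\in\IB(\cH)$.
By the first paragraph, the representation factors through $q$. Thus $q$ is injective.
\end{proof}

\section{Crossed product decompositions via unitary dilations}\label{section:decomp}
We now fix an arbitrary \Cs-algebra $A$ and a faithful non-degenerate $\ast$-homomorphism
$\rho\colon A\to\cM(A)$. No countability condition is needed until Corollary \ref{Cor:stable}.
The compact operators on the module $A$ are the elements of $A$, and each of them
has the form $bc^\ast$ with $b,c\in A$. Hence the relations \eqref{equation:CP} of $\Cn{\rho}$ read
\begin{equation}\label{equation:rho}
S_b^\ast S_c=b^\ast c,\quad aS_b=S_{\rho(a)b},\quad
a=S_bS_c^\ast\ \text{ if }\rho(a)=bc^\ast,
\end{equation}
where $a,b,c\in A$.

We recall the system $(\fB,\sigma)$ from \cite[Section 2]{MS}.
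Extend $\rho$ to an injective unital endomorphism of $\cM(A)$.
Let $\fA$ be the limit of the inductive system $(\cM(A),\rho)_{n\in\IZ}$, with canonical embeddings
$\iota_n=\iota_{n+1}\circ\rho$, and let $\sigma$ be its automorphism determined by
$\sigma\circ\iota_n=\iota_{n+1}$.
We regard $\cM(A)$ as a subalgebra of $\fA$ through $\iota_0$, so that $\sigma^{-1}$ extends $\rho$.
Put $B_n:=\sigma^n(A)$. The powers of $\rho$ are non-degenerate, whence
\begin{equation}\label{equation:B}
[B_nB_m]=\sigma^m\big([\rho^{m-n}(A)A]\big)=B_m\quad\text{for }n\leq m.
\end{equation}
Thus $B_{[k,m]}:=[B_k\cup\cdots\cup B_m]$ and $\fB:=[\bigcup_{n\in\IZ}B_n]$ are \Cs-algebras,
and $\sigma(\fB)=\fB$.

Let $C:=\fB\rtimes_\sigma\IZ$, which is both the full and the reduced crossed product.
Let $u\in\cM(C)$ be the canonical unitary, so that $uxu^\ast=\sigma(x)$ for $x\in\fB$.
The definition of $\fB$ and \eqref{equation:B} give
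\begin{equation}\label{equation:C}
C=\Big[\bigcup_{n,m\in\IZ}u^nAu^m\Big],\qquad
[Au^nA]=u^n[B_{-n}B_0]=u^nA\quad\text{for }n\in\IN.
\end{equation}

The next lemma says that, to define a $\ast$-homomorphism on $\fB$,
it is enough to compare each $B_n$ with its neighbor.

\begin{Lem}\label{Lem:glue}
Let $\pi_n\colon B_n\to D$, $n\in\IZ$, be $\ast$-homomorphisms into a \Cs-algebra.
Suppose that, for all $n$,
\begin{enumerate}
\item $\pi_n(x)\pi_{n+1}(y)=\pi_{n+1}(xy)$ for $x\in B_n$ and $y\in B_{n+1}$,
\item $\pi_n=\pi_{n+1}$ on $B_n\cap B_{n+1}$.
\end{enumerate}
Then there is a $\ast$-homomorphism $\fB\to D$ extending every $\pi_n$.
\end{Lem}
\begin{proof}
It suffices to extend $\pi_k,\ldots,\pi_m$ to a $\ast$-homomorphism on $B_{[k,m]}$ for all $k\leq m$,
since these extensions are automatically contractive and compatible.
We use induction on $m-k$, the case $k=m$ being trivial.

Let $\chi$ be the extension already defined on $I:=B_{[k+1,m]}$.
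By \eqref{equation:B}, $I$ is an ideal of $B_{[k,m]}$. So $B_k+I$ is closed, and equals $B_{[k,m]}$.
Again by \eqref{equation:B}, an approximate unit $(f_\lambda)_\lambda$ of $B_{k+1}$ is one for $I$.
For $x\in B_k$ and $y\in I$, condition (1) gives
\[\pi_k(x)\chi(y)=\lim_\lambda\pi_k(x)\pi_{k+1}(f_\lambda)\chi(y)
=\lim_\lambda\chi(xf_\lambda y)=\chi(xy).\]
If $x\in B_k\cap I$, then $x=\lim_\lambda xf_\lambda\in B_{k+1}$, and condition (2) gives
$\pi_k(x)=\chi(x)$.
Therefore $x+y\mapsto\pi_k(x)+\chi(y)$ is a well-defined $\ast$-homomorphism on $B_k+I$.
\end{proof}

\begin{Thm}[{\cite[Theorem 2.4]{MS}}]\label{Thm:decomp}
The hereditary \Cs-subalgebra $H:=[ACA]$ of $C=\fB\rtimes_\sigma\IZ$ generated by $A$ is full,
and there is an isomorphism $\Phi\colon\Cn{\rho}\to H$ with
\[\Phi(a)=a,\quad\Phi(S_a)=ua\quad\text{for }a\in A.\]
\end{Thm}
\begin{proof}
Fullness is immediate from the first equality in \eqref{equation:C}.
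Since $a=u\rho(a)u^\ast$ for all $a\in A$, the elements $a$ and $ua$ satisfy \eqref{equation:rho}.
As in \cite{MS}, this defines a $\ast$-homomorphism $\Phi\colon\Cn{\rho}\to C$.

Let $R$ be the image of $\Phi$. It is generated by $A$ and $uA=[AuA]$, so $R\subset H$.
For $n\in\IN$, the equality $u^{n+1}A=[uA\cdot u^nA]$ shows inductively that $u^nA\subset R$.
Taking adjoints as well, we get $Au^nA\subset R$ for all $n\in\IZ$. Hence
\[A(u^nAu^m)A\subset[Au^nA\cdot Au^mA]\subset R\quad\text{for }n,m\in\IZ,\]
and $R=H$ by \eqref{equation:C}.

To prove injectivity, realize $\Cn{\rho}$ faithfully on a Hilbert space $\cH$.
By the first relation in \eqref{equation:rho}, the rule $a\zeta\mapsto S_a\zeta$ defines a partial
isometry $V\in\IB(\cH)$ with initial space $[A\cH]$. On $\cH\oplus\cH$, put
\begin{equation}\label{equation:U}
U:=\begin{pmatrix}V&1-VV^\ast\\ 1-V^\ast V&V^\ast\end{pmatrix},\qquad
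\pi(x):=\begin{pmatrix}x&0\\0&0\end{pmatrix}\quad\text{for }x\in\Cn{\rho}.
\end{equation}
Then $U$ is a unitary, $\pi$ is faithful, and $U\pi(a)=\pi(S_a)$ for $a\in A$.
Define $\pi_n$ on $B_n$ by
\[\pi_n(\sigma^n(a)):=U^n\pi(a)U^{-n}\quad\text{for }a\in A.\]
We check the conditions of Lemma \ref{Lem:glue}. Conjugation by $U^n$ reduces both to the case $n=0$.
For $a,b\in A$, we have $a\sigma(b)=\sigma(\rho(a)b)$, so the second relation in
\eqref{equation:rho} yields
\[\pi_0(a)\pi_1(\sigma(b))=\pi(aS_b)U^\ast=\pi(S_{\rho(a)b})U^\ast=\pi_1(a\sigma(b)).\]
If $a\in B_0\cap B_1$, then $\rho(a)=\sigma^{-1}(a)\in A$.
Write $\rho(a)=bc^\ast$ with $b,c\in A$. The third relation yields
\[\pi_0(a)=\pi(S_b)\pi(S_c)^\ast=U\pi(bc^\ast)U^\ast=\pi_1(a).\]
So the $\pi_n$ extend to a representation $\Pi$ of $\fB$, and $\Pi\circ\sigma=\ad(U)\circ\Pi$
by construction. The covariant pair $(\Pi,U)$ integrates to a representation $\Psi$ of $C$
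with $\Psi(a)=\pi(a)$ and $\Psi(ua)=U\pi(a)=\pi(S_a)$.
Thus $\Psi\circ\Phi=\pi$, and $\Phi$ is injective.
\end{proof}

A second application of Lemma \ref{Lem:T} turns Theorem \ref{Thm:decomp} into a stable isomorphism.

\begin{Cor}\label{Cor:stable}
If $A$ is $\sigma$-unital, then $\Cn{\rho}\otimes\IK\cong(\fB\rtimes_\sigma\IZ)\otimes\IK$.
In particular, if $\cE$ satisfies Assumption \ref{ass:setting} and $(\fB,\sigma)$ is built from
a $\ast$-homomorphism $\rho$ as in Proposition \ref{Prop:st}, then
\[\Cn{\cE}\otimes\IK\cong(\fB\rtimes_\sigma\IZ)\otimes\IK
\cong(\fB\otimes\IK)\rtimes_{\sigma\otimes\id}\IZ.\]
\end{Cor}
\begin{proof}
The right ideal $X:=[AC]$ is a Hilbert \Cs-module over $C$ with $\IK(X)\cong[XX^\ast]=H$.
Let $h\in A$ be strictly positive, so that $[hX]=[hC]=X$.
For $n\in\IZ$, define $t_n\colon X\to C$ by $t_nx:=u^nhx$. Its adjoint is $t_n^\ast y=hu^{-n}y$.
We have $[t_n^\ast C]=X$, and $[t_nX]=u^nX$ contains $u^nAu^m$ for all $m\in\IZ$.
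By \eqref{equation:C}, Lemma \ref{Lem:T} applies to this countable family, and the modules
$X\otimes\IK$ and $C\otimes\IK$ are isomorphic.
Hence so are their algebras of compact operators, $H\otimes\IK$ and $C\otimes\IK$.
With Theorem \ref{Thm:decomp}, this proves the first statement.

For the second, Proposition \ref{Prop:st} and Lemma \ref{Lem:tensor} give
$\Cn{\cE}\otimes\IK\cong\Cn{\rho}$. Now tensor with $\IK$, use $\IK\otimes\IK\cong\IK$,
and apply the first statement over the $\sigma$-unital \Cs-algebra $A\otimes\IK$.
\end{proof}

\begin{Rem}
The map $\iota_n(a)\otimes x\mapsto\iota_n(a\otimes x)$ identifies
$(\fB\otimes\IK,\sigma\otimes\id)$ with the system built from $\rho\otimes\id_\IK$.
Under $\IK\otimes\IK\cong\IK$, this $\ast$-homomorphism also satisfies the conclusion of
Proposition \ref{Prop:st}. So $\rho$ can be chosen in such a way that
$\Cn{\cE}\otimes\IK$ is isomorphic to $\fB\rtimes_\sigma\IZ$ itself.
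\end{Rem}

\begin{thebibliography}{99}
\bibitem{Br} L.~G.~Brown, {\it Stable isomorphism of hereditary subalgebras of \Cs-algebras.}
Pacific J.~Math.~{\bf 71} (1977), 335--348.

\bibitem{BO} N.~P.~Brown, N.~Ozawa, {\it \Cs-algebras and finite-dimensional approximations.}
Graduate Studies in Mathematics {\bf 88}, Amer.~Math.~Soc., Providence, RI, 2008.

\bibitem{Cu77} J.~Cuntz, {\it Simple \Cs-algebras generated by isometries.}
Comm.~Math.~Phys.~{\bf 57} (1977), 173--185.

\bibitem{DS} C.~Debord, G.~Skandalis, {\it Stability of Lie groupoid \Cs-algebras.}
arXiv:1503.03263.

\bibitem{Hal} P.~R.~Halmos, {\it Normal dilations and extensions of operators.}
Summa Brasil.~Math.~{\bf 2} (1950), 125--134.

\bibitem{HK} H.~Harnisch, E.~Kirchberg, {\it The inverse problem for primitive ideal spaces.}
Preprint (2005), arXiv:2401.05917.

\bibitem{Kak} E.~T.~A.~Kakariadis,
{\it A note on the gauge invariant uniqueness theorem for \Cs-correspondences.} arXiv:1404.2569.

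\bibitem{Kas} G.~G.~Kasparov, {\it Hilbert \Cs-modules: theorems of Stinespring and Voiculescu.}
J.~Operator Theory {\bf 4} (1980), 133--150.

\bibitem{Kat04} T.~Katsura, {\it On \Cs-algebras associated with \Cs-correspondences.}
J.~Funct.~Anal.~{\bf 217} (2004), 366--401.

\bibitem{Lac} M.~Laca,
{\it From endomorphisms to automorphisms and back: dilations and full corners.}
J.~London Math.~Soc.~(2) {\bf 61} (2000), 893--904.

\bibitem{Lan} E.~C.~Lance, {\it Hilbert \Cs-modules. A toolkit for operator algebraists.}
London Math.~Soc.~Lecture Note Series {\bf 210}, Cambridge University Press, 1995.

\bibitem{MP} J.~A.~Mingo, W.~J.~Phillips,
{\it Equivariant triviality theorems for Hilbert \Cs-modules.}
Proc.~Amer.~Math.~Soc.~{\bf 91} (1984), 225--230.

\bibitem{MS} M.~Mukohara, Y.~Suzuki,
{\it Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras.}
Preprint (2026), arXiv:2605.21128.

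\bibitem{Pag} M.~Pagliero,
{\it Continuous actions on primitive ideal spaces lift to \Cs-actions.} arXiv:2406.04297.

\bibitem{Pim} M.~V.~Pimsner,
{\it A class of \Cs-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\IZ$.}
Free probability theory, Fields Inst.~Commun.~{\bf 12}, Amer.~Math.~Soc., Providence, RI, 1997,
189--212.

\bibitem{Sta} P.~J.~Stacey, {\it Crossed products of \Cs-algebras by $\ast$-endomorphisms.}
J.~Austral.~Math.~Soc.~Ser.~A {\bf 54} (1993), 204--212.
\end{thebibliography}
\end{document}
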